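# Quantum error mitigation with a nearly minimal number of magic states: from small-angle to arbitrary rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Early fault-tolerant computers will have a limited supply of magic states, and quantum error mitigation can make up for the shortage by repeating the computation. Here, we determine the exchange rate between these two resources up to small constants. For any circuit whose rotation angles sum to $L$, a fixed sampling overhead $\Gamma$ is achieved with $(1/2+o(1))L^2/\ln\Gamma$ Toffoli states or $(2+o(1))L^2/\ln\Gamma$ $T$ states per run, a quarter of the best previous cost. We prove that no mitigation protocol can lower these worst-case constants below $0.46$ and $1.29$. On $n$ qubits, $\tilde O(n^{1/2}L^{3/2})$ magic states also suffice. The same construction implements $N$ arbitrary rotations to error $\varepsilon$ with $(10+o(1))N+\mathrm{polylog}(1/\varepsilon)$ $T$ gates, so that the cost per rotation no longer depends on the precision.

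## I. Introduction

In fault-tolerant quantum computing (FTQC), non-Clifford gates consume magic states, whose production is expected to limit the first generation of machines. Suzuki, Endo, Fujii, and Tokunaga [1] showed that quantum error mitigation (QEM) [2] in the logical space can exchange both code distance and magic states for samples. For $N$ gates, each approximated with $N_T$ $T$ gates, they obtained the sampling overhead

$$\Gamma\simeq\exp\left(2\beta_1Ne^{-\beta_2N_T}\right),\tag{1}$$

with fitted constants $\beta_1$ and $\beta_2$. A constant overhead then requires $\Theta(N\log N)$ $T$ gates.

Both exchanges have since been improved. For the code distance, syndrome information lowers the exponent of the overhead [3], although classical use of it gains at most a factor of two [4]. For magic states, probabilistic angle interpolation [5,6] reduces a circuit of total rotation angle $L$ to about $L^2/\ln\Gamma$ rotations per run (see also Ref. [7]). Zhang *et al.* [8] compile $N$ rotations with $(8+o(1))N$ $T$ gates, or $(2+o(1))N$ Toffoli gates, at error $N^{-1/2}$. To our knowledge, combining Refs. [6] and [8] gives the best existing bound in terms of $L$.

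In this paper, we improve this bound and show that little room remains. Let $t(L)$ be the least number of non-Clifford resources per run that suffices for every circuit of total angle at most $L$, with overhead $\Gamma$ and bias $\varepsilon$. Fix $\Gamma>1$, and let $L\to\infty$ and $\varepsilon\to0$ with $\log(1/\varepsilon)=L^{o(1)}$. We prove

$$(c_--o(1))\frac{L^2}{\ln\Gamma}\le t(L)\le(c_++o(1))\frac{L^2}{\ln\Gamma},\tag{2}$$

with the following constants.

| Resource | $c_+$ from Refs. [6,8] | $c_+$ here | $c_-$ here |
|---|---|---|---|
| Toffoli (CCZ) state | $2$ | $1/2$ | $1/\log_2(9/2)>0.46$ |
| $T$ state | $8$ | $2$ | $1/\log_2(1+1/\sqrt2)>1.29$ |
| Arbitrary-angle Pauli rotation | $1$ | $1$ | $1$ |

At a given magic-state budget, the overhead thus falls to the fourth root of its previous value, and the Toffoli count is within 9% of optimal. On $n$ qubits we also obtain $t=\tilde O(n^{1/2}L^{3/2})$, a polynomial improvement when $n\ll L$.

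Our method also applies to arbitrary angles. For general angles, the cost per rotation in Ref. [8] grows as $\log(1/\varepsilon)/\log N$ at high precision, and a constant cost uses $N^{\Omega(1)}$ stored qubits. We obtain $10+o(1)$ $T$ gates per rotation down to error $\exp(-N^{c})$ for some $c>0$, with $\mathrm{polylog}(N/\varepsilon)$ ancillas.

The main difficulty is that the rotations need not commute. We place a block of them under the control of a compressed register, following the fractional-query methods of Refs. [9,10]. We then show that such a block can be executed with half a Toffoli gate per rotation.

Section II gives the model and the known tools. Section III describes the scheme, Sec. IV analyzes its optimality and the effect of noisy magic states, and Sec. V discusses limitations and related work. Detailed derivations are in the appendices.

## II. Preliminaries

### A. Quantum error mitigation and angle interpolation

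We consider $n$-qubit circuits

$$U=G_NR_N\cdots G_1R_1G_0,\qquad R_j=e^{-i\theta_jP_j/2},$$

where the $G_j$ are Clifford gates and the $P_j$ are signed Hermitian Pauli operators. We may assume $0\le\theta_j\le\pi/4$. The total angle is $L=\sum_j\theta_j$. For a finely discretized first-order Trotter simulation of $\sum_Ph_PP$ for time $\tau$, it equals $2\tau\sum_P|h_P|$.

A *protocol* is a finite circuit built from stabilizer ancillas, Clifford gates, Pauli measurements, discarding, classical randomness, and feedforward. It uses at most $t$ non-Clifford resources in every run, including those spent on catalysts. A classical record $x$ corresponds to a completely positive map $\mathcal E_x$ and carries a real weight $w_x$. The protocol has bias $\varepsilon$ and overhead $\Gamma$ if

$$\Big\|\sum_xw_x\mathcal E_x-\mathcal U\Big\|_\diamond\le\varepsilon,\qquad\sum_xw_x^2\,\mathrm{Tr}\,\mathcal E_x(\rho)\le\Gamma\quad\text{for all states }\rho.\tag{3}$$

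Weighted measurements of any observable of unit norm then have bias at most $\varepsilon$ and variance at most $\Gamma$. This definition includes probabilistic error cancellation, postselection, and random choices correlated across the circuit.

Let $\mathcal R(\theta)$ be the channel of a Pauli rotation. It is linear in $(1,\cos\theta,\sin\theta)$. For $0\le\theta\le\varphi\le\pi/4$, this gives the interpolation formula [5]

$$\mathcal R(\theta)=\eta_0\mathcal R(0)+\eta_1\mathcal R(\varphi)+\eta_2\mathcal R(\pi),\tag{4}$$

$$\eta_1=\frac{\sin\theta}{\sin\varphi},\qquad\eta_2=\frac{\sin\theta}{2}\Big(\tan\frac\theta2-\tan\frac\varphi2\Big),\qquad\eta_0=1-\eta_1-\eta_2 .$$

Only $\eta_2$ can be negative, so $\gamma=\sum_i|\eta_i|\le1+\theta\tan(\varphi/2)$.

### B. Non-Clifford resources

We use four known facts.

**(i) Conversions.** A Toffoli gate costs one CCZ state or four $T$ states [11]. A $T$ gate costs at most one CCZ state given a reusable $T$ catalyst [12]. By the Solovay–Kitaev theorem, this catalyst can be prepared once to error $\delta$ with $\mathrm{polylog}(1/\delta)$ Toffoli gates. We therefore count Toffoli gates. The $T$ count is at most four times larger.

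**(ii) Tables.** A table of $m$ entries of $k$ bits can be queried coherently with $O(\sqrt{mk}+k)$ Toffoli gates. Any $m$-dimensional state can be prepared to error $\delta$ by a unitary circuit with $\sqrt m\,\mathrm{polylog}(m/\delta)$ $T$ gates and ancillas [13,14].

**(iii) Grid rotations** (Secs. 2 and 3 of Ref. [8]). Let $D$ be a power of two, and store two copies of $e^{-i\pi kZ/D}|+\rangle$ for each $0\le k<D$. Requests for rotations by multiples of $2\pi/D$ can then be served exactly, one at a time:

- If both copies are present, one is injected. With probability $1/2$ this completes the request, and otherwise the doubled angle is requested.
- If one copy is present, the catalytic circuit of Ref. [12] applies the rotation and restores the other copy. It uses one Toffoli gate and requests the doubled angle.

There are no more Toffoli gates than injections. By Hoeffding's inequality, $M$ requests, even if chosen adaptively, cost at most $2M+O(\sqrt{M\log(1/\delta)}+\log(1/\delta))$ Toffoli gates except with probability $\delta$.

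**(iv) Measures of magic.** The *nullity* of a pure state is its number of qubits minus its number of independent Pauli stabilizers. It does not increase in any branch of a stabilizer circuit, and a Pauli rotation raises it by at most one [15]. The *stabilizer fidelity* $F$ is the largest squared overlap with a stabilizer state. It equals $\cos^2(\pi/8)$ for the $T$ state and $9/16$ for the CCZ state, and it is multiplicative over factors of at most three qubits [16].

## III. Quantum error mitigation with batched rotations

### A. Overview of the scheme

We first construct a compiler with no sampling overhead. Let $\varepsilon\le1/4$ and $b=\log_2(N/\varepsilon)$, and let $\tilde O$ hide fixed powers of $b$. Suppose that all angles are at most $\varphi$, where $1/N\le\varphi\le1/4$. We show that $U$ can be implemented to diamond-norm error $\varepsilon$ with either of the Toffoli counts

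$$t\le N/2+\tilde O(N\varphi^{1/4}),\tag{5}$$

$$t=\tilde O(N\sqrt{n\varphi}).\tag{6}$$

For unrestricted angles, we show

$$t\le\big(5/2+O(1/b)\big)N+b^{O(1)},\tag{7}$$

with $b^{O(1)}$ ancillas. We then apply the compiler to the random circuits generated by Eq. (4).

### B. Implementation of one block

Take a block $V=G_mR_m\cdots G_1R_1$ whose angles sum to at most $\ell\le1/2$. In this subsection the $G_j$ may be arbitrary unitaries. Define $\mu_j$ by $\tanh\mu_j=\tan(\theta_j/2)$. Then $\mu_j\le\theta_j$, so $\mu=\sum_j\mu_j\le1/2$.

Draw a Poisson number $k$ with mean $\mu$, and then a list of $k$ independent indices with probabilities $\mu_j/\mu$. Let $c_j$ be the parity of the number of occurrences of $j$. The occurrence numbers are independent Poisson variables, so the bits $c_j$ are independent with odds $\tanh\mu_j$. Hence

$$\mathbb E\big[G_m(-iP_m)^{c_m}\cdots G_1(-iP_1)^{c_1}\big]=sV,\qquad s=\prod_j(1+\sin\theta_j)^{-1/2},\tag{8}$$

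and $s^2\ge e^{-\ell}\ge1-\ell$.

Set $q=\lfloor(2\ell)^{-1/2}\rfloor$ and $\beta=\pi/(4q)$. Concavity of the sine gives $\sin^2\beta\ge1/(2q^2)\ge\ell$, so $\cos\beta\le s$. Let $|\chi\rangle$ be the superposition of lists with square-root probabilities as amplitudes, together with one qubit having $\langle Z\rangle=\cos\beta/s$. Let $S$ apply $Z$ to this qubit and, controlled on the list, apply the bracketed operator in Eq. (8) to the data. For every input $|\psi\rangle$,

$$S|\chi\rangle|\psi\rangle=\cos\beta\,|g\rangle+\sin\beta\,|f\rangle,\qquad|g\rangle=|\chi\rangle V|\psi\rangle,\tag{9}$$

where $\Pi|f\rangle=0$ for $\Pi=|\chi\rangle\langle\chi|\otimes I$.

We now measure $\Pi$. On success, $V$ has been applied. Failure has probability $\sin^2\beta=O(\ell)$ for every input, and leaves $|f\rangle$.

We recover from failure by amplitude amplification [10]. Denote the state in Eq. (9) by $|h\rangle$. Since $\Pi S^\dagger|g\rangle=\cos\beta|\chi\rangle|\psi\rangle$, the operator $S\Pi S^\dagger$ acts on the plane of $|g\rangle$ and $|f\rangle$ as the projector onto $|h\rangle$. Therefore $(2\Pi-I)S(2\Pi-I)S^\dagger$ rotates this plane by $2\beta$ towards $|g\rangle$. Applying it $q$ times takes $|f\rangle$ exactly to $|g\rangle$. A block thus needs one call to $S$, and $2q$ further calls to $S^{\pm1}$ on failure.

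The remaining costs are derived in the appendices. Appendix A shows that lists can be truncated to length $K=O(b)$, and that preparing, measuring, or reflecting about $|\chi\rangle$ costs $\tilde O(\sqrt m)$. Appendix B shows that the $m$ bits $c_j$ can be written into qubits, and later erased, with

$$m/2+\tilde O(\sqrt m)\tag{10}$$

Toffoli gates. Once these qubits exist, each controlled $-iP_j$ is a Clifford gate. Equation (10) is therefore the cost of $S^{\pm1}$, apart from the $G_j$.

### C. Circuits with small angles

For Eq. (5), choose $m=\lfloor\varphi^{-1/2}\rfloor$ and $\ell=\varphi^{1/2}$, so that $q=O(\varphi^{-1/4})$. The first attempts of the $\lceil N/m\rceil$ blocks cost $N/2+\tilde O(N\varphi^{1/4})$.

The number $J$ of failed blocks is a sum of independent bits with $\mathbb EJ=O(N\varphi)$. Markov's inequality for $e^J$ gives

$$\Pr[J>2\mathbb EJ+b+3]\le e^{-b-3}\le\varepsilon/16 .$$

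We stop the run if this threshold is exceeded, which changes the channel by at most $\varepsilon/8$. Since $N\varphi\ge1$, there are then $\tilde O(N\varphi)$ recoveries, each costing $\tilde O(qm)=\tilde O(\varphi^{-3/4})$. This proves Eq. (5), with $\tilde O(\varphi^{-1/2})$ ancillas.

For Eq. (6), we may assume $n\varphi\le1$, since otherwise it follows from Eq. (5). Commute the Clifford gates to the end of the circuit, and choose $m=\lfloor1/(2\varphi)\rfloor$ and $\ell=1/2$. Each of the $O(N\varphi)$ blocks then needs at most three calls to $S^{\pm1}$.

Here we implement $S$ differently. We reversibly sort the at most $K$ indices that occur an odd number of times. For each one, we look up the $(2n+2)$-bit description of $-iP_j$, apply that operator using Clifford gates controlled on these bits, and undo the lookup. Unused slots look up the identity, and the sorting is undone at the end. By fact (ii), a call costs $\tilde O(\sqrt{mn})$, which proves Eq. (6).

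### D. Circuits with arbitrary angles

Set $\varphi=b^{-C}$ for a large constant $C$. If $N<1/\varphi$, synthesizing each rotation separately costs $b^{O(1)}$ in total, so we assume $N\ge1/\varphi$.

Let $D$ be the least power of two with $D\ge\pi/\varphi$. Split each rotation into a rotation by a multiple of $2\pi/D$ and a remainder of angle at most $\varphi$. Absorb the first part into $G_j$, and implement the remainders as for Eq. (5).

Including recoveries, the calls to $S^{\pm1}$ request $M=N+\tilde O(N\varphi^{1/4})$ grid rotations. We serve them by fact (iii), stopping the run if the cost exceeds $2M+O(\sqrt{Mb}+b)$. This cutoff and the one-time preparation of the $2D$ stored states can each be given error $\varepsilon/8$, and the preparation costs $b^{O(1)}$.

Choose $C$ so that $\tilde O(\varphi^{1/4})=O(1/b)$. Using $\sqrt{Nb}\le N/b+b^2$, we obtain Eq. (7). All ancillary registers have size $b^{O(1)}$.

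### E. Trade-off with the sampling overhead

Given $L$ and $\Gamma$, define $\varphi$ by $2L\tan(\varphi/2)=\ln\Gamma$. Split every rotation into pieces of angle at most $\varphi$, and sample each piece from Eq. (4) with probabilities $|\eta_i|/\gamma$, as in Ref. [6]. The product of the factors $\gamma\,\mathrm{sgn}(\eta_i)$ is an unbiased weight of magnitude at most $e^{L\tan(\varphi/2)}=\sqrt\Gamma$.

Rotations by $0$ and $\pi$ are Clifford gates. The number of rotations by $\varphi$ is a sum of independent bits with mean at most $L/\sin\varphi$. By the Chernoff bound, it exceeds

$$M=\big\lceil(1+L^{-1/4})L/\sin\varphi\big\rceil=(1+o(1))L^2/\ln\Gamma$$

with probability $e^{-\Omega(L^{3/2})}$. We give such runs weight zero without executing them, and compile the others to error $\varepsilon/(2\sqrt\Gamma)$. For large $L$ the total bias is at most $\varepsilon$.

Since $\varphi=\Theta(1/L)$, Eq. (5) gives $(1/2+o(1))M$ Toffoli gates, which proves the upper bounds in Eq. (2). Using Eq. (6) instead gives

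$$t=\tilde O(n^{1/2}L^{3/2}).\tag{11}$$

Here $\tilde O$ hides powers of $\log(L/\varepsilon)$. Neither bound depends on the original number of rotations.

## IV. Cost analysis

### A. Lower bounds for arbitrary protocols

Consider the circuit that applies $e^{-i\theta Y/2}$ to each of $N$ qubits. We test its output with a witness, in the spirit of the robustness of magic [17]. For $0<a\le1/2$, define

$$W=aI+aX+(1-a)Z,\qquad\lambda=\|W\|=a+\sqrt{a^2+(1-a)^2}.$$

Appendix C proves that every $N$-qubit pure state of nullity $\nu$ satisfies

$$|\langle\psi|W^{\otimes N}|\psi\rangle|\le\lambda^\nu.\tag{12}$$

For small $a$ and $\theta$, the ideal output has a witness value of about $e^{aL}$, whereas $\lambda^\nu\approx e^{a^2\nu/2}$. The weights must make up the difference.

Appendix D makes this comparison precise. It also shows that a magic state on $r$ qubits with fidelity $F$ supplies at most $\kappa=\log_2(2^rF)$ units of nullity that are useful for this witness. The result is the lower bound in Eq. (2) with $c_-=1/\kappa$.

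The same witness covers circuits with fewer than $L^2$ rotations. Taking $a=\sin\theta/(\sin\theta+\cos\theta)$ makes the ideal output an eigenvector of $W^{\otimes N}$ with eigenvalue $\lambda^N$. For $\theta\le\pi/4$,

$$\ln\lambda\ge1-\frac1\lambda=\frac{1-\cos\theta}{1+\sin\theta}\ge\frac{\theta^2}4 .$$

Every branch has nullity at most $rt$. Equations (3) and (12) give $(1-\varepsilon)\lambda^N\le\sqrt\Gamma\,\lambda^{rt}$, and hence

$$rt\ge N-\frac4{\theta^2}\ln\frac{\sqrt\Gamma}{1-\varepsilon}.\tag{13}$$

Apply this to $N'=\min\{N,\lfloor L^2/C\rfloor\}$ rotations of angle $\min\{\pi/4,L/N'\}$. When $C$ and $N'$ are large, it gives $rt\ge N'/2$. Together with Eqs. (2) and (7), the worst-case cost of at most $N$ rotations of total angle at most $L$ is therefore $\Theta(\min\{N,L^2\})$. This holds for fixed $\Gamma>1$, $\varepsilon\le1/4$, and $\log(1/\varepsilon)=\min\{N,L\}^{o(1)}$.

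### B. Utility with noisy magic states

Suppose that Clifford operations are ideal and that each $T$ state suffers an independent $Z$ error with known probability $p\ll1$. Canceling these errors as in Ref. [1] multiplies the overhead by $(1-2p)^{-2t}$.

Fix the total overhead at $e^\Lambda$ and divide $\Lambda$ equally between the two sources. Then $t\simeq\Lambda/(8p)$, and Eq. (2) gives the reachable total angle

$$L=(1+o(1))\frac{\Lambda}{4\sqrt{c_+p}}.$$

Lowering $c_+$ from 8 to 2 doubles the reachable simulation time. With Eq. (11), the reach is $\tilde\Omega(n^{-1/3}p^{-2/3})$, compared with the previous $\Theta(p^{-1/2})$.

## V. Discussion

We have replaced the trade-off in Eq. (1) with bounds that match within 9% for Toffoli states and within a factor of 1.55 for $T$ states. For arbitrary-angle rotations they match asymptotically. Angle interpolation was known to be optimal for a single gate with prescribed angle settings [5]. Our lower bound makes it optimal in the worst case among all protocols of the form (3).

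The results have several limitations. They are asymptotic, and we have not estimated the circuit sizes at which the savings appear. The compiler uses additional Clifford gates, whose decoding errors must also be suppressed or mitigated, so we make no claim about total physical qubit counts. The hard circuits for Eq. (2) have $\Theta(L^2)$ qubits, and we do not know whether Eq. (11) is optimal. Protocols tailored to one input and one observable are outside the lower bound.

Finally, we compare with the closest work. For generic angles at error $N^{-1/2}$, the count $8N$ of Ref. [8] is smaller than our $10N$ when memory is plentiful. That paper also proves that the *total* gate count must be superlinear at superpolynomially small error. Equation (7) shows that this obstruction does not extend to the $T$ count.

Zlokapa, Allen, and Harrow [18] prove gate and query lower bounds matching composite qDRIFT. Our lower bound instead allows free Clifford operations and signed weights, and it identifies leading constants. Equation (10) halves the cost of selecting Pauli operators by unary iteration [19]. A related recent saving writes the output bits of a lookup table through $T$ rotations [20].

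## Appendix A: Truncation of the control state

Represent a list by a counter $k$ and $K$ slots, of which the first $k$ are read. Choose $K+1$ to be a power of two. An overflow register holds any further indices and is blank when $k\le K$.

Since $\Pr[k>K]\le\mu^{K+1}/(K+1)!\le2^{-K}$, the state $|\chi\rangle$ is within $O(2^{-K/2})$ of its normalized part with $k\le K$. That part is a product of a counter state, $K$ copies of $\sum_j\sqrt{\mu_j/\mu}\,|j\rangle$, and one qubit. By fact (ii), with $K=O(\log(1/\delta))$ there is a unitary preparing a state $|\tilde\chi\rangle$ within $\delta$ of $|\chi\rangle$ at cost $\sqrt m\,\mathrm{polylog}(m/\delta)$. We include its ancillas in the control register and ignore slot values above $m$.

To measure or reflect about $|\tilde\chi\rangle$, we undo this unitary, test for the all-zero string, and redo it. Replacing $|\chi\rangle$ by $|\tilde\chi\rangle$ throughout changes the block, including its measurement record, by $O(q\delta)$ in diamond norm. After this replacement the sector $k>K$ is never occupied, so $S$ is needed only on lists of length at most $K$. Taking $\delta=\Theta(\varepsilon/N^2)$ keeps the total error below $\varepsilon/4$ and gives $K=O(b)$.

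## Appendix B: Writing a sparse string with half a Toffoli gate per bit

Let $d$ be the least even integer with $d\ge\max\{\sqrt m,K\}$. Arrange the string $c$ in a $d\times d$ array, padded with zeros. At most $K$ rows are nonzero. We describe the operations for a fixed list. All measurement amplitudes will be independent of the list, so the procedure also works in superposition.

**Step 1: reversible preprocessing.** Compute $K$ distinct rows $i_1,\dots,i_K$ that include every nonzero row. For each $k$, compute the indicator vector $u^{(k)}\in\{0,1\}^d$ of $i_k$ and the contents $v^{(k)}\in\{0,1\}^d$ of that row. Then

$$c_{ij}=\bigoplus_ku^{(k)}_iv^{(k)}_j.\tag{B1}$$

The positive integer $\prod_{l\ne k}|i_k-i_l|$ is less than $d^K$. Hence one of the first $\lceil K\log_2d\rceil$ primes does not divide it. Let $p_k$ be the least such prime. Among the chosen rows, only $i_k$ lies in the residue class $i_k\bmod p_k$.

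For each prime $p$ in this range and each residue $h$, compute a bit $e^{(k)}_{ph}$ that equals one exactly when $p=p_k$ and $h\equiv i_k$. This step produces $\tilde O(d)$ bits, each from a Boolean circuit of size $\mathrm{poly}(K,\log m)$. It therefore costs $\tilde O(\sqrt m)$.

**Step 2: filling the chosen rows.** Introduce a $d\times d$ array $y$ of qubits, and let $u=\bigoplus_ku^{(k)}$. Pair the qubits in row $i$ and prepare each pair in $|0\rangle|+\rangle$. Swap the pair controlled on $u_i$, and then apply a Hadamard gate to its second qubit. The pair becomes $|0\rangle|0\rangle$ if $u_i=0$, and $|+\rangle|+\rangle$ if $u_i=1$.

Each controlled swap costs one Toffoli gate, for a total of $d^2/2=m/2+\tilde O(\sqrt m)$. The array is now the uniform superposition of the $2^{Kd}$ strings supported on the chosen rows.

**Step 3: measuring the discrepancy.** On this support,

$$y_{i_kj}=\bigoplus_{p,h}e^{(k)}_{ph}\Big(\bigoplus_{i\equiv h\ (\mathrm{mod}\ p)}y_{ij}\Big).$$

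The inner parities are computed and uncomputed with CNOT gates. Each of the $Kd$ bits $z_{kj}=y_{i_kj}\oplus v^{(k)}_j$ can therefore be written into a fresh qubit with $\tilde O(1)$ Toffoli gates. We measure these bits. For every outcome exactly one string $y$ survives, with amplitude $2^{-Kd/2}$ regardless of the list.

**Step 4: correction.** Whenever $z_{kj}=1$, apply a CNOT gate from $u^{(k)}_i$ to $y_{ij}$ for every $i$. The array now holds $c$.

**Erasure.** We use measurement-based uncomputation [11,21]. Measuring the array in the $X$ basis gives uniform outcomes $o_{ij}$ and the phase $(-1)^{\sum o_{ij}c_{ij}}$. By Eq. (B1), this phase is removed by CZ gates between $u^{(k)}_i$ and $v^{(k)}_j$, for all $k$ and all $(i,j)$ with $o_{ij}=1$. Reversing Step 1 completes the proof of Eq. (10).

## Appendix C: Bound on the witness

We prove Eq. (12) by induction on $N$, the case $N=0$ being trivial.

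Suppose first that every Pauli stabilizer of $\psi$ acts trivially on qubit 1. Measure this qubit in the eigenbasis of $W$. Each resulting state of the other $N-1$ qubits retains all $N-\nu$ independent stabilizers, so its nullity is at most $\nu-1$. The expectation value is bounded in magnitude by $\lambda\cdot\lambda^{\nu-1}$.

Otherwise, $X$ or $Z$ on qubit 1 anticommutes with a stabilizer and has expectation value zero. We use the corresponding decomposition

$$W=a(I+X)+(1-a)Z\qquad\text{or}\qquad W=a(I+Z)+aX+(1-2a)Z.$$

Evaluate each term by the matching Pauli measurement on qubit 1. This leaves states of nullity at most $\nu$ on the other qubits.

The operator in the first term is twice a projector whose outcome has probability $1/2$. By induction, that term contributes at most $a\lambda^\nu$ in magnitude. The remaining coefficients are nonnegative and sum to $1-a$, so their terms contribute at most $(1-a)\lambda^\nu$. This proves Eq. (12).

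## Appendix D: Derivation of the lower bound

Let $\kappa=\log_2(1+1/\sqrt2)$ for $T$ states, $\kappa=\log_2(9/2)$ for CCZ states, and $\kappa=1$ for arbitrary rotations. Suppose that $\kappa t\le gL^2$ for a constant $g>0$ along a sequence $L\to\infty$. We must show that $g\ge1/\ln\Gamma$.

Fix $y>0$ and choose

$$N=\lfloor L^2/y\rfloor,\qquad\theta=y/L,\qquad a=1/(gL),\qquad\nu_0=gL^2+L^{7/4}.$$

The circuit of Sec. IV A then has total angle at most $L$. Write $\mathbf W=W^{\otimes N}$. Since $\lambda=1+a^2/2+O(a^3)$, the norm $\lambda^N$ stays bounded and $\lambda^{\nu_0}\to e^{1/(2g)}$. On input $|0^N\rangle$, the ideal output has

$$\langle\mathbf W\rangle=\big[a+a\sin\theta+(1-a)\cos\theta\big]^N\to e^{1/g-y/2}.$$

Refine the record by measuring all discarded qubits in the $Z$ basis. Branch $x$ then has probability $p_x$ and a pure output $\psi_x$. Equation (3) gives

$$\langle\mathbf W\rangle-\varepsilon\lambda^N\le\sum_xp_x|w_x|\,|\langle\psi_x|\mathbf W|\psi_x\rangle|.\tag{D1}$$

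By Eq. (12) and the Cauchy–Schwarz inequality, branches of nullity at most $\nu_0$ contribute at most $\sqrt\Gamma\lambda^{\nu_0}$. For arbitrary rotations there are no other branches. For magic states, we show in two steps that the other branches contribute $o(1)$.

**The witness is concentrated on strings of low weight.** Let $Q$ project onto strings of Hamming weight above $h=\lceil L^{3/2}\rceil$, and let $E=\mathrm{diag}(1,1+a)$. The rows of $EW$ are $(1,a)$ and $(1+a)(a,2a-1)$. Their squared norms are at most $1+a^2$, and their inner product is $2a^2(1+a)\le3a^2$. Thus $\|EW\|^2\le1+4a^2$, and

$$\|\mathbf WQ\|=\|Q\mathbf W\|\le(1+a)^{-h}(1+4a^2)^{N/2}\to0.\tag{D2}$$

**Branches of high nullity avoid these strings.** Let $|\Psi\rangle$ be the $t$ magic states, on $rt$ qubits. Let $A_x$ be the Kraus operator from these qubits to the output, so that $A_x|\Psi\rangle=\sqrt{p_x}\,|\psi_x\rangle$.

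If $A_x\ne0$, its Choi vector is proportional to a stabilizer state. Local Clifford gates bring any bipartite stabilizer state to a number $\nu_x$ of Bell pairs together with qubits in $|0\rangle$ [22]. Hence $\psi_x$ has nullity at most $\nu_x$, and $A_x^\dagger A_x$ is a constant $\alpha_x$ times a projector of rank $2^{\nu_x}$. Taking the trace of $\sum_xA_x^\dagger A_x=I$ gives $\sum_x\alpha_x2^{\nu_x}=2^{rt}$.

For a basis string $z$, the vector $A_x^\dagger|z\rangle$ is proportional to a stabilizer state and has squared norm at most $\alpha_x$. Fact (iv) then gives $p_x|\langle z|\psi_x\rangle|^2\le\alpha_xF^t$. At most $(N+1)^h$ strings have weight at most $h$, so

$$\sum_{x:\nu_x>\nu_0}p_x\|(I-Q)\psi_x\|^2\le(N+1)^h\,2^{\kappa t-\nu_0}\le(N+1)^h\,2^{-L^{7/4}}\to0.\tag{D3}$$

We have $|\langle\psi_x|\mathbf W|\psi_x\rangle|\le\|\mathbf WQ\|+\lambda^N\|(I-Q)\psi_x\|$. By Eqs. (D2) and (D3) and the Cauchy–Schwarz inequality, the branches with $\nu_x>\nu_0$ contribute $o(1)$ to Eq. (D1). In the limit,

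$$e^{1/g-y/2}\le\sqrt\Gamma\,e^{1/(2g)}.$$

Letting $y\to0$ gives $g\ge1/\ln\Gamma$, which completes the proof of Eq. (2).
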